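\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Quasi-Einstein manifolds with focal set of codimension two]{Rigidity of compact quasi-Einstein manifolds\\ with focal set of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simply connected compact $m$-quasi-Einstein manifolds $M^n$ with boundary and constant scalar curvature $R=\frac{(n-2)m+n}{m+1}\lambda$, in arbitrary dimension. For every $m>1$, we prove that $M^n$ is the product of $\mathbb{S}^2_+$ and an Einstein manifold if and only if its boundary has infinite fundamental group, which is the case whenever $b_2(M)=0$. For $m\geq m_0(n)$, we obtain this splitting with no further hypothesis, by continuing the metric across the boundary to a Lorentzian solution defined for all time. This completes the classification of six-dimensional examples with constant scalar curvature for large $m$. We also settle the case $m=\infty$: complete gradient shrinking Ricci solitons with $R=(n-2)\lambda$ are rigid. This includes the last open case of Cao's conjecture in dimension six.
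\end{abstract}

\keywords{quasi-Einstein manifolds; constant scalar curvature; shrinking Ricci solitons; rigidity}
\subjclass[2020]{Primary 53C24, 53C25; Secondary 53C50, 58J45.}

\maketitle

\section{Introduction}

Let $m>1$ be a real number. A connected compact Riemannian manifold $(M^n,g)$ with nonempty boundary is \emph{$m$-quasi-Einstein} if it carries a smooth function $u$ such that
\begin{equation}\label{qE}
\nabla^2u=\frac um(Ric-\lambda g),\qquad u>0\ \hbox{ in } int(M),\qquad u=0\ \hbox{ on }\partial M,
\end{equation}
for a constant $\lambda$, which is necessarily positive \cite[Theorem 4.1]{HPW1}. For integer $m$, these manifolds are bases of Einstein warped products \cite{Besse,CSW,HPW1}. The formal limit $m\to\infty$ of \eqref{qE} is the equation $Ric+\nabla^2f=\lambda g$ of gradient shrinking Ricci solitons.

The known simply connected examples with constant scalar curvature are the products $\mathbb{S}^{n-k}_+\times N^k$, where $N$ is a closed $\lambda$-Einstein manifold and $\mathbb{S}^1_+$ stands for an interval $I$. These products and their quotients are called \emph{rigid}. The question whether there are other examples goes back to He, Petersen and Wylie \cite{HPW2} and to Costa, Ribeiro Jr and Zhou \cite{CRZ}. It is the counterpart of H.-D. Cao's conjecture that shrinking solitons with constant scalar curvature are rigid, that is, quotients of $\mathbb{R}^{n-k}\times N^k$; see \cite{ChengZhou,FG}.

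By \cite[Theorem 1]{CRZ}, a constant scalar curvature must have the form
\[
R=\frac{k(m-n)+n(n-1)}{m+n-k-1}\lambda,
\]
where $k$ is the dimension of the \emph{focal set} $MAX(u)$, the set of maximum points of $u$. The cases $k=0$ and $k=n-1$ are rigid, and $k=1$ does not occur for $n\geq3$ \cite{HPW2,CRZ}. This article concerns the case $k=n-2$, namely
\begin{equation}\label{R}
R=\frac{(n-2)m+n}{m+1}\lambda.
\end{equation}
The main theorem of \cite{CRZ} states that, for $n=4$, the only simply connected example satisfying \eqref{R} is $\mathbb{S}^2_+\times\mathbb{S}^2$. The case $n=5$ was considered by Z. Cao \cite{ZCao}. The strongest result we know is due to Hor\'acio \cite{H1}. Adapting the soliton arguments of \cite{LLOQWZ,H2}, he proved rigidity when the focal set is totally geodesic, and he deduced it for $k\in\{2,3\}$, hence for $n=5$. For $k\geq4$ his integral identity contains the Weyl tensor of the focal set, and for $k=4$ he obtains rigidity under a pinching condition on that tensor. Thus \eqref{R} was left open for every $n\geq6$, and it is the only open case in dimension six.

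Our results involve no curvature assumption besides \eqref{R}. The first one holds for every $m>1$ and reduces the problem to topology.

\begin{theorem}\label{thmA}
Let $(M^n,g,u,\lambda)$, $n\geq4$, be a simply connected compact $m$-quasi-Einstein manifold with boundary, $m>1$ and constant scalar curvature \eqref{R}. Then the following are equivalent:
\begin{itemize}
\item[(i)] $M^n$ is isometric, up to scaling, to $\mathbb{S}^2_+\times N^{n-2}$, where $N$ is a closed $\lambda$-Einstein manifold;
\item[(ii)] the normal bundle of $MAX(u)$ is trivial;
\item[(iii)] $\pi_1(\partial M)$ is infinite;
\item[(iv)] the first nonzero eigenvalue of the Laplacian of $\partial M$ is less than $\lambda/2$.
\end{itemize}
In particular, {\rm (i)} holds if $b_2(M)=0$.
\end{theorem}

The known cases $n=4$ and $n=5$ of \eqref{R} follow from Theorem \ref{thmA} in a few lines (Remark \ref{rem45}). Our main result removes the topological condition when $m$ is large.

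\begin{theorem}\label{thmB}
For each $n\geq4$ there is a constant $m_0(n)$ with the following property. Let $(M^n,g,u,\lambda)$ be a simply connected compact $m$-quasi-Einstein manifold with boundary and $m\geq m_0(n)$. Then $M^n$ has constant scalar curvature \eqref{R} if and only if it is isometric, up to scaling, to $\mathbb{S}^2_+\times N^{n-2}$, where $N$ is a closed $\lambda$-Einstein manifold.
\end{theorem}

The constant $m_0$ depends on the dimension alone. No bound on the curvature tensor or on the volume is assumed. Together with \cite{H1}, the two theorems give the following classification.

\begin{corollary}\label{corA}
Let $(M^6,g,u,\lambda)$ be a simply connected compact $m$-quasi-Einstein manifold with boundary and $m>1$. Suppose that $m\geq m_0(6)$ or that $b_2(M)=0$. If $M^6$ has constant scalar curvature, then it is isometric to one of
\[
\mathbb{S}^6_+,\qquad \mathbb{S}^4_+\times\mathbb{S}^2,\qquad \mathbb{S}^3_+\times\mathbb{S}^3,\qquad \mathbb{S}^2_+\times N^4,\qquad I\times N^5,
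\]
with suitably scaled factors, where $N^4$ and $N^5$ are closed $\lambda$-Einstein manifolds.
\end{corollary}

Our method also applies to $m=\infty$. Shrinking solitons with $R=(n-2)\lambda$ were classified for $n=4$ by Cheng and Zhou \cite{ChengZhou}, and for $n=5$ in \cite{LOQW,H2}; see also \cite{LQW} for related results.

\begin{theorem}\label{thmC}
The universal cover of a complete gradient shrinking Ricci soliton of dimension $n\geq 4$ with constant scalar curvature $R=(n-2)\lambda$ is $\mathbb{R}^2\times N^{n-2}$, where $N$ is a closed $\lambda$-Einstein manifold.
\end{theorem}

\begin{corollary}\label{corB}
Every complete six-dimensional gradient shrinking Ricci soliton with constant scalar curvature is rigid.
\end{corollary}

The corollaries rely on the preprints \cite{H1,H2,LLOQWZ} for $k\in\{2,3\}$, whereas the theorems do not. We do not compute $m_0(n)$. For $n\geq6$ and $1<m<m_0(n)$, we do not know whether the normal bundle in Theorem \ref{thmA} can be nontrivial, and we do not treat $4\leq k\leq n-3$.

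Let us outline the proofs. We regard the level sets of $u$ as a family of metrics on $\Sigma=\partial M$. If $b_1(\Sigma)>0$, a differential inequality for the norm of a cohomology class forces the splitting. Norms of cohomology classes were used in the Ricci flow by Ilmanen and Knopf \cite{IK}. To find such a class, we use an identity of Lichnerowicz--Obata type for the eigenfunctions of $\Sigma$, in which near equality produces a map to the circle.

For solitons, this identity can be applied to level sets far from the focal set. A compact manifold has no such level sets, and the main idea in Theorem \ref{thmB} is to create them. We continue the family analytically to negative values of $u^2$, where it describes an expanding spacetime. Continuations of this kind are familiar in physics \cite{CDL}. Condition \eqref{R} keeps the second fundamental form of the slices bounded, and we show that this implies existence for all time. This step is in the spirit of the breakdown criterion of Klainerman and Rodnianski \cite{KR} in dimension $3+1$. Our proof is an energy estimate for the wave equation satisfied by the second fundamental form (cf. \cite{CBR}). The curvature grows at an exponential rate bounded independently of $m$, while the defect in the eigenfunction identity decays at a rate comparable to $m$. For large $m$, it follows that $\pi_1(\Sigma)$ is infinite.

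Section \ref{secPre} sets up the equations of the level sets, and Section \ref{secKey} contains the lemmas common to all proofs. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{secAC}, and Theorem \ref{thmB} in Section \ref{secB}. The appendix deals with analyticity at the boundary.

\section{Preliminaries}\label{secPre}

\subsection{Background}
We identify symmetric $2$-tensors with self-adjoint endomorphisms, and $1$-forms with vector fields. On a closed manifold $(\Sigma^{n-1},h)$, all integrals and norms $\|\cdot\|_p$ refer to the Riemannian measure normalized to have mass one, and $\|\cdot\|=\|\cdot\|_2$. For a symmetric $2$-tensor $A$ we put
\[
\cL A=-\Delta A-2\mathring{R}A,\qquad (\mathring{R}A)_{ij}=R_{ikjl}A_{kl},\qquad \mathring{R}h=Ric.
\]
Suppose that $h$ varies by $\partial h=2c\,hS$, where $c$ and $\tr S$ are constant on $\Sigma$ and $\dv S=0$. By \cite[Theorem 1.174]{Besse}, the Ricci endomorphism then varies by
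\begin{equation}\label{varRic}
\partial Ric=c\,(\cL S+[Ric,S]).
\end{equation}

We shall use Hamilton's interpolation inequality \cite[\S12]{Ham82}. For any tensor $A$,
\begin{equation}\label{interp}
\|\nabla A\|_{2r}^2\leq C(n,r)\|A\|_q\|\nabla^2A\|_p,\qquad \frac1p+\frac1q=\frac1r,\quad r\geq1.
\end{equation}
Its constant does not depend on the metric.

We also need the propagation of analyticity for nonlinear hyperbolic systems, due to Alinhac and M\'etivier \cite{AM} (see also \cite{KY}), in the following form.

\begin{proposition}[\cite{AM}]\label{propAM}
Let $U$ be a smooth solution of a system $G^{ab}(U)\partial_a\partial_bU=\mathcal{H}(U,\partial U)$, where $G$ is Lorentzian and $G$, $\mathcal{H}$ are real analytic. If the Cauchy data of $U$ on an analytic spacelike hypersurface are analytic, then $U$ is analytic in the domain of dependence of that hypersurface.
\end{proposition}

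\subsection{The level sets}\label{secLevel}
Let $M^n$ be as in Theorem \ref{thmA}, normalized by $\lambda=m+1$ and $\max u=1$. The identity $Ric(\nabla u)=\frac{(n-1)\lambda-R}{m-1}\nabla u$, valid for constant $R$ (see \cite{CSW,CRZ}), becomes $Ric(\nabla u)=\nabla u$. Hence \eqref{qE} gives
\[
|\nabla u|^2+u^2=1\qquad\hbox{and}\qquad \Delta u=-2u.
\]
By \cite{Wang} and the proof of \cite[Theorem 1]{CRZ}, the set $N=MAX(u)$ is a closed submanifold of codimension two, and $u=\cos r$, where $r$ is the distance to $N$. Let $\pi:\Sigma\to N$ be the unit normal bundle. Since $|\nabla r|=1$ on $M\setminus N$, the map $(r,y)\mapsto\exp(ry)$ identifies $(0,\pi/2]\times\Sigma$ with $M\setminus N$. In particular, $N$ is connected and simply connected, $\Sigma\cong\partial M$, and $\pi_1(\Sigma)$ is cyclic. We write
\[
g=dr^2+h_x,\qquad x=\sin^2r,\qquad S=x\,h^{-1}\partial_xh,\qquad P=I-S.
\]

The shape operator of a level set is $L=\cot r\,S$. The tangential part of \eqref{qE} says that $Ric_g=\lambda I-mS$ on $T\Sigma$. Thus $S$ is smooth up to $\partial M$, and $mP$ is the tensor denoted by $P$ in \cite{CRZ}. From $\Delta u=-2u$ we get $\tr L=\cot r$. The traced Riccati and Codazzi equations give $|L|^2=\cot^2r$ and $\dv L=0$. Therefore
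\begin{equation}\label{constr}
\tr S=1,\qquad |S|^2=1,\qquad \dv S=0.
\end{equation}
By the Gauss and Riccati equations (cf. \cite[\S2]{H1}),
\begin{equation}\label{RicLevel}
Ric_h=Ric_g|_{T\Sigma}+\partial_rL+(\tr L)L=\lambda P+\cot r\,\partial_rS.
\end{equation}
In particular, $Ric_{\partial M}=\lambda P$. In the variable $s=\frac\pi2-r$ we have $\partial_sh=-2\tan s\,hS$. Differentiating \eqref{RicLevel} with the help of \eqref{varRic}, we obtain
\begin{equation}\label{Sss}
S_{ss}+\big((\lambda+1)\cot s+\tan s\big)S_s=\cL S-\tan s\,[S_s,S].
\end{equation}
It follows that $S_s=0$ at $s=0$.

A simply connected complete shrinking soliton with $\lambda=1$ and $R=n-2$ has the same structure. Here $Ric(\nabla f)=0$, $|Ric|^2=n-2$, $\Delta f=2$ and, up to a constant, $f=r^2/2$, where $r$ is the distance to a closed connected submanifold $N$ of codimension two; see \cite{FG} and \cite[Theorem 2.2]{ChengZhou}. We now put $x=r^2\in(0,\infty)$. Then $L=S/r$ and $Ric_g=P$ on $T\Sigma$. The same computation gives \eqref{constr} and $Ric_h=P+r^{-1}\partial_rS$.

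To treat both cases at once, we set $\tau=\frac12\log x$ and denote $\partial_\tau=2x\partial_x$ by a prime. From now on, $Ric$, $Rm$ and $\nabla$ refer to $h$ unless otherwise indicated.

\begin{definition}
A smooth family of metrics $h_x$ on $\Sigma$ is \emph{admissible} if $S=xh^{-1}\partial_xh$ satisfies \eqref{constr} and $P=I-S$ satisfies
\begin{equation}\label{evol}
Ric=\lambda P-\omega^{-1}P'.
\end{equation}
Here $\omega^{-1}=(1-x)/x$ and $\lambda=m+1$ in the quasi-Einstein case, while $\omega^{-1}=1/x$ and $\lambda=1$ in the soliton case.
\end{definition}

The level sets form an admissible family, for $0<x<1$ and for $0<x<\infty$, respectively. For any admissible family, $\tr S=1$ shows that the volume is proportional to $\sqrt{x}$ and that the normalized measure does not depend on $x$. Moreover, $|S|=1$ gives
\begin{equation}\label{Ppos}
0\leq P\leq2,\qquad\hbox{so that}\qquad |Pv|^2\leq2\langle Pv,v\rangle.
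\end{equation}
For solitons, the inequality $P\geq0$ was observed in \cite{FG}. Since $(h/x)'=-2(h/x)P$, the metrics $h/x$ are nonincreasing.

\section{Key Lemmas}\label{secKey}

Let $h_x$ be an admissible family. Given an eigenfunction $\phi$ of one of its metrics, with $\Delta\phi=-\mu\phi$, $\mu>0$ and $\|\phi\|=1$, we define
\[
T=\nabla^2\phi+\mu\phi S.
\]

\begin{lemma}\label{lemObata}
Whenever \eqref{constr} holds, we have
\[
\|T\|^2=\int_\Sigma(2\mu P-Ric)(\nabla\phi,\nabla\phi).
\]
\end{lemma}

\begin{proof}
Bochner's formula gives $\|\nabla^2\phi\|^2=\mu\|\nabla\phi\|^2-\int Ric(\nabla\phi,\nabla\phi)$. Since $|S|=1$, we have $\|\mu\phi S\|^2=\mu\|\nabla\phi\|^2$. Since $\dv S=0$, the cross term equals $-2\mu\int S(\nabla\phi,\nabla\phi)$. The lemma is the sum of these three identities.
\end{proof}

For a $1$-form $\alpha$, put $q(\alpha)=x\|\alpha\|^2$, which is its squared $L^2$ norm with respect to $h/x$. We denote by $q'$ and $q''$ the derivatives of this quadratic form, with $\alpha$ held fixed.

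\begin{lemma}\label{lemq}
For every $1$-form $\alpha$,
\begin{equation}\label{q1}
q'(\alpha)=2x\int_\Sigma\langle P\alpha,\alpha\rangle,\qquad x\|P\alpha\|^2\leq q'(\alpha)\leq4q(\alpha).
\end{equation}
If $\alpha$ is harmonic and $\phi$ is an eigenfunction at a value of $x$ where $\omega$ is finite, then at that value
\begin{align}
q''(\alpha)&=\omega\big(\lambda q'(\alpha)+2x\|\nabla\alpha\|^2\big)+4x\|P\alpha\|^2,\label{q2a}\\
q''(d\phi)&=\omega\big((\lambda-2\mu)q'(d\phi)+2x\|T\|^2\big)+4x\|P\nabla\phi\|^2.\label{q2b}
\end{align}
\end{lemma}

\begin{proof}
We have $(xh^{-1})'=2P\,xh^{-1}$, and the measure is fixed. Together with \eqref{Ppos}, this proves \eqref{q1}. Differentiating again and using \eqref{evol}, we get
\[
q''(\alpha)=2x\omega\int_\Sigma(\lambda P-Ric)(\alpha,\alpha)+4x\|P\alpha\|^2.
\]
Now \eqref{q2a} follows from Bochner's formula, and \eqref{q2b} from Lemma \ref{lemObata}.
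\end{proof}

\begin{proposition}\label{propSplit}
In either setting of Section \ref{secLevel}, suppose that $\pi_1(\Sigma)$ is infinite. Then $N$ is $\lambda$-Einstein, and $M$ is isometric to $\mathbb{S}^2_+\times N$ or to $\mathbb{R}^2\times N$, respectively.
\end{proposition}

\begin{proof}
The group $\pi_1(\Sigma)$ is infinite cyclic, so we can fix a nonzero class in $H^1(\Sigma;\mathbb{R})$. Let $\alpha=\alpha(\tau)$ be its harmonic representative, which depends smoothly on $\tau$, and set $\Theta=q(\alpha)$. The form $\alpha'$ is exact, and $q(\alpha,dv)=0$ for all functions $v$. Hence $\Theta'=q'(\alpha)$. Differentiating the orthogonality relation gives $q(\alpha')=-q'(\alpha,\alpha')$. Consequently,
\[
q(\alpha')\leq4x\|P\alpha\|^2\qquad\hbox{and}\qquad\Theta''=q''(\alpha)-2q(\alpha').
\]
By Lemma \ref{lemq}, we obtain
\begin{equation}\label{ThetaODE}
\Theta''\geq(\lambda\omega-4)\Theta'+2x\omega\|\nabla\alpha\|^2,\qquad 0\leq\Theta'\leq4\Theta.
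\end{equation}

Suppose that $\Theta'(\tau_0)>0$. Since $\omega>0$, we then have, for $\tau\geq\tau_0$,
\[
\Theta'(\tau_0)\exp\int_{\tau_0}^\tau(\lambda\omega-4)\leq\Theta'(\tau)\leq4\Theta(\tau_0)e^{4(\tau-\tau_0)}.
\]
In the quasi-Einstein case this fails as $\tau\to0^-$, because $\int\omega\,d\tau$ diverges. In the soliton case it fails as $\tau\to\infty$, because $\omega=e^{2\tau}$. Therefore $\Theta$ is constant, and we may assume that $\Theta=1$.

It follows that $P\alpha=0$, that $\alpha'=0$ and, by \eqref{ThetaODE}, that $\nabla\alpha=0$. Thus $|\alpha|^2=1/x$ and $S\alpha=\alpha$. As $|S|=1$, the endomorphism $S$ is the orthogonal projection onto $\alpha$. This means that $\partial_xh=\alpha\otimes\alpha$. Since $h_x\to\pi^*g_N$ as $x\to0$, we conclude that
\[
h_x=\pi^*g_N+x\,\alpha\otimes\alpha.
\]
Let $\partial_\theta$ generate the rotations of the fibers of $\Sigma$. Then $h_x(\partial_\theta,\partial_\theta)/x\to1$ as $x\to0$, so $\alpha(\partial_\theta)=1$ for a suitable orientation. Being closed, $\alpha$ is a flat connection on a circle bundle over the simply connected manifold $N$. Hence $\Sigma=\mathbb{S}^1\times N$, $\alpha=d\theta$ and $g=dr^2+x\,d\theta^2+g_N$. Finally, $S=0$ on $TN$, which gives $Ric_N=\lambda g_N$.
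\end{proof}

The next lemma detects an infinite fundamental group. It involves a single metric.

\begin{lemma}\label{lemCircle}
Let $(\Sigma,h)$ be closed and connected, let $S$ be a symmetric tensor with $\tr S=|S|=1$, and let $\phi$ be a normalized eigenfunction with eigenvalue $\mu=1$. Set
\[
\Lambda=\max\{1,\operatorname{diam}\Sigma,\sup|\nabla S|\},\qquad \eta=\sup\big(|T|+|P\nabla\phi|+|\nabla(P\nabla\phi)|\big).
\]
If $\Lambda\eta\leq10^{-3}$, then $\pi_1(\Sigma)$ is infinite. In particular, by scaling, $\pi_1(\Sigma)$ is infinite if $T=0$ and $P\nabla\phi=0$ for some nonconstant eigenfunction.
\end{lemma}

\begin{proof}
The function $Q=\phi^2+|\nabla\phi|^2$ has mean value $2$ and satisfies $\frac12\nabla Q=T\nabla\phi+\phi P\nabla\phi$. Hence $\sqrt Q$ is $\eta$-Lipschitz, and $1\leq Q\leq4$.

Let $\epsilon\in[0,1]$ be the least eigenvalue of $P$ at a point. Then $\epsilon|\nabla\phi|\leq\eta$ and $|PS|\geq\epsilon$. The formula
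\[
\nabla_X(P\nabla\phi)=(\nabla_XP)\nabla\phi+PTX-\phi PSX
\]
gives $\epsilon|\phi|\leq\Lambda|\nabla\phi|+2\eta$. Therefore $\epsilon^2\leq\epsilon^2(|\phi|+|\nabla\phi|)\leq4\Lambda\eta$, and $\epsilon<0.1$.

So the top eigenvalue $1-\epsilon$ of $S$ exceeds $0.9$ everywhere, and the other eigenvalues are less than $0.5$. On a cover of degree at most two, there is a smooth unit eigenvector field $e$ for the top eigenvalue. The spectral gap gives $|\nabla e|\leq\frac52\Lambda$. Since $P\geq\frac12$ on $e^\perp$, the component of $\nabla\phi$ orthogonal to $e$ has norm at most $2\eta$. Put $\psi=e(\phi)$. Then
\[
|e(\psi)+(1-\epsilon)\phi|=|T(e,e)+\langle\nabla\phi,\nabla_ee\rangle|\leq6\Lambda\eta,
\]
and hence
\[
\psi\,e(\phi)-\phi\,e(\psi)\geq0.9(1-4\eta^2)-12\Lambda\eta>0.
\]
The closed $1$-form $(\psi\,d\phi-\phi\,d\psi)/(\phi^2+\psi^2)$ is thus well defined and has no zeros. It cannot be exact on a closed manifold, so the cover has $b_1>0$.
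\end{proof}

\section{The Proof of Theorem \ref{thmA}, Theorem \ref{thmC} and Corollary \ref{corB}}\label{secAC}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
The bundle $\Sigma\cong\partial M$ is a circle bundle over the simply connected manifold $N$, and $H^2(N;\mathbb{Z})$ is torsion free. By the Gysin sequence, $b_1(\Sigma)>0$ exactly when the Euler class vanishes. Since $\pi_1(\Sigma)$ is cyclic, (ii) and (iii) are equivalent. Both hold if $b_2(N)=b_2(M)=0$.

By Proposition \ref{propSplit}, (iii) implies (i). If (i) holds, the circle factor of $\partial M$ provides the eigenvalue $\lambda/(m+1)<\lambda/2$, which gives (iv).

Finally, assume (iv), and let $\phi$ be a first eigenfunction of $\partial M$. Since $Ric_{\partial M}=\lambda P$, Lemma \ref{lemObata} reads
\[
\|T\|^2+(\lambda-2\mu)\int_{\partial M}P(\nabla\phi,\nabla\phi)=0.
\]
As $P\geq0$, we get $T=0$ and $P\nabla\phi=0$. Lemma \ref{lemCircle} then yields (iii).
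\end{proof}

\begin{remark}\label{rem45}
For $n\in\{4,5\}$, condition {\rm (iii)} holds for every $m>1$. If $n=5$, then $N$ is a closed simply connected $3$-manifold, so $b_2(M)=0$. If $n=4$, multiply \eqref{Sss} by $S$, take the trace and let $s\to0$. This gives $\langle\cL S,S\rangle=0$, that is, $|\nabla S|^2=2\langle\mathring{R}S,S\rangle$ on $\partial M$. Let $s_1,s_2,s_3$ be the eigenvalues of $S$. From $Ric=\lambda P$ we get the sectional curvatures $K_{12}=\lambda s_3$, and so on cyclically. Squaring the relation $\sum_{i<j}s_is_j=0$, we find
\[
|\nabla S|^2=12\lambda s_1s_2s_3=-6\lambda\sum_{i<j}s_i^2s_j^2.
\]
Thus $S$ is parallel and has rank one, which implies {\rm (iii)}. This is a new proof of \cite[Theorem 3]{CRZ}.
\end{remark}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}
We may assume that $M$ is simply connected and that $\lambda=1$. Let $\hat\mu_1\leq\hat\mu_2\leq\cdots$ be the nonzero eigenvalues of $h/x$. They are nondecreasing functions of $\tau$.

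We first show that $\hat\mu_1$ is bounded. For $y\in\Sigma$, the curve $y_\tau=\exp(e^\tau y)$ is an integral curve of $\nabla f$. Since $Ric_g$ is bounded, the second variation formula gives $\int_cRic_g(\dot c,\dot c)\leq C_0$ along every minimizing unit speed geodesic $c$ (cf. \cite[\S17]{Ham95}). By the first variation formula, $\ell(\tau)=d_g(p_\tau,y_\tau)$ satisfies, almost everywhere,
\[
\ell'=\int_c\nabla^2f(\dot c,\dot c)\geq\ell-C_0.
\]
The volume of $\{a\leq r\leq a+1\}$ tends to infinity with $a$. By Bishop's inequality, the level sets cannot have uniformly bounded diameter in $M$. So $\ell(\tau_0)>C_0$ for some $p,y\in\Sigma$ and some $\tau_0$. It follows that $\ell\geq c_0e^\tau$ for $\tau\geq\tau_0$, with $c_0>0$.

For $\tau\geq\tau_0$, the function $v_\tau(z)=e^{-\tau}d_g(p_\tau,z_\tau)$ is $1$-Lipschitz for $h/x$, and hence also for the fixed metric $(h/x)(\tau_0)$. Moreover, $v_\tau(p)=0$ and $v_\tau(y)\geq c_0$. Its variance is therefore bounded below by a positive constant, while $q(dv_\tau)\leq1$. This bounds $\hat\mu_1$.

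Let $J$ be the number of eigenvalues $\hat\mu_j$ having the same limit as $\hat\mu_1$ when $\tau\to\infty$. It is finite by monotonicity. For large $\tau$, the gap $\hat\mu_{J+1}-\hat\mu_J$ is bounded below by a positive constant. Thus $\Theta=\hat\mu_1+\cdots+\hat\mu_J$ is smooth and bounded. In terms of orthonormal eigenfunctions $\phi_j$, the standard perturbation formulas \cite{Kato} are
\[
\Theta'=\sum_{j\leq J}q'(d\phi_j),\qquad
\Theta''=\sum_{j\leq J}q''(d\phi_j)-2\sum_{j\leq J<l}\frac{q'(d\phi_j,d\phi_l)^2}{\hat\mu_l-\hat\mu_j}.
\]
The forms $d\phi_l/\sqrt{\hat\mu_l}$ are orthonormal for $q$. By Bessel's inequality and \eqref{q1},
\[
\sum_l\frac{q'(d\phi_j,d\phi_l)^2}{\hat\mu_l}\leq4x\|P\nabla\phi_j\|^2\leq4q'(d\phi_j).
\]
The ratios $\hat\mu_l/(\hat\mu_l-\hat\mu_j)$, for $j\leq J<l$, are uniformly bounded. Using \eqref{q2b} with $\omega=x$ and $\mu=\hat\mu_j/x$, we arrive at
\[
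\Theta''\geq(x-C)\Theta'+2x^2\sum_{j\leq J}\|T_j\|^2.
\]
If $\Theta'$ were positive at a large $\tau$, it would increase from then on, and $\Theta$ would be unbounded. Hence $\Theta'=0$ for all large $\tau$, so that $P\nabla\phi_1=0$ and $T_1=0$. Lemma \ref{lemCircle} and Proposition \ref{propSplit} complete the proof.
\end{proof}

\subsection{Proof of Corollary \ref{corB}}

\begin{proof}
By \cite[Corollary 1.3]{H2}, such a soliton is rigid unless $R=4\lambda$. That case is covered by Theorem \ref{thmC}.
\end{proof}

\section{The Proof of Theorem \ref{thmB} and Corollary \ref{corA}}\label{secB}

We return to the quasi-Einstein case. By Lemma \ref{lemAnalytic} in the appendix, $\Sigma$ carries a real analytic admissible family for $x$ in a neighborhood of $1$. For $x\geq1$ we put
\[
x=\cosh^2t,\qquad\kappa=\tanh t,
\]
and we denote $\partial_t$ by a dot. Let $[0,t_*)$ be the maximal interval to which the family extends as an analytic family of Riemannian metrics $h(t)$. The identities \eqref{constr} and \eqref{evol} persist by analytic continuation. In terms of $t$, we have
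\begin{equation}\label{Lor}
\dot h=2\kappa\,hS,\qquad\kappa\dot S=\lambda P-Ric.
\end{equation}
In particular, $-2h\leq\dot h\leq2h$.

Let $D$ be the metric-compatible time derivative, given on vector fields by $Dv=\dot v+\kappa Sv$, and set $W=DS=\dot S$. By \eqref{varRic}, we have $D\,Ric=\kappa\cL S$. Differentiating \eqref{Lor}, we get the damped wave equation
\begin{equation}\label{wave}
DS=W,\qquad DW=-\cL S-\beta W,\qquad\beta=\frac{\lambda+1-\kappa^2}{\kappa}>0.
\end{equation}

Fix $t_0\in(0,t_*)$. We call a quantity \emph{tame} if it is bounded on $[t_0,t_*)$ by $Ce^{at}$, where $C$ may depend on the solution, but $a$ depends only on $n$ and on the number of derivatives involved. In particular, $a$ does not depend on $m$.

\begin{proposition}\label{propTame}
For every $\ell\geq0$, the quantities $\sup|\nabla^\ell S|$ and $\sup|\nabla^\ell Rm|$ are tame.
\end{proposition}

\begin{proof}
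Fix an odd integer $\sigma\geq3$. In Steps 1--3, constants depend only on $n$ and $\sigma$. Set
\begin{align*}
X_S&=\|\nabla^\sigma S\|^2, & Y&=\|\nabla^{\sigma-2}Rm\|^2+\int_\Sigma|Rm|^\sigma,\\
X_W&=\|\nabla^{\sigma-1}W\|^2, & Z&=\int_\Sigma|W|^{2\sigma}.
\end{align*}

\emph{Step 1: interpolation.} Give $\nabla^iS$, $\nabla^iW$ and $\nabla^iRm$ the weights $i$, $i+1$ and $i+2$. Along each of these three sequences, let $F(w)$ be the $L^{2\sigma/w}$ norm of the term of weight $w\leq\sigma$. By \eqref{interp}, $F(w)^2\leq CF(w-1)F(w+1)$. Interpolating between the two ends of the sequence, and using $|S|=1$, we get
\begin{equation}\label{weights}
F(w)\leq CE^{w/2\sigma},\qquad\hbox{with } E=X_S,\ \ X_W+Z,\ \ Y,\ \hbox{ respectively.}
\end{equation}
By a \emph{monomial} we mean a complete contraction of a product of such terms, of total weight $2\sigma$. If one factor has weight greater than $\sigma$, we integrate by parts until its weight is $\sigma$. All factors then have weight at most $\sigma$. Hence, by H\"older's inequality and \eqref{weights}, the integral of a monomial is bounded in absolute value by $C(X_S+X_W+Y+Z)$. The terms $X_W$ and $Z$ are not needed if $W$ does not occur.

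\emph{Step 2: the energy.} Define
\[
\cE_S=\int_\Sigma\langle\cL^\sigma S,S\rangle,\qquad
\cE_W=\int_\Sigma\langle\cL^{\sigma-1}W,W\rangle=\|\cL^{(\sigma-1)/2}W\|^2\geq0.
\]
Commuting derivatives and integrating by parts, we see that $\cE_S-X_S$ is a combination of integrals of monomials in $S$ and $Rm$, each with at least one curvature factor. By Step 1, each of them is bounded by $CY^\vartheta X_S^{1-\vartheta}$ for some $\vartheta\in(0,1]$. In the same way, $\cE_W-X_W$ is bounded by terms $CY^\vartheta(X_W+Z)^{1-\vartheta}$. Young's inequality gives
\begin{equation}\label{coerc}
\tfrac12X_S\leq\cE_S+C_1Y,\qquad X_W\leq2\cE_W+Z+CY.
\end{equation}

The usual variation formulas read
\[
[D,\nabla]A=\kappa(S*\nabla A+\nabla S*A),\qquad D\,Rm=\kappa(h*\nabla^2S+S*Rm),
\]
where $*$ denotes a universal combination of contractions. So $\dot Y$ is $\kappa$ times a combination of integrals of monomials in $S$ and $Rm$, and
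\begin{equation}\label{Ydot}
\dot Y\leq C(X_S+Y).
\end{equation}
Since $\cL$ is self-adjoint and the measure is fixed, \eqref{wave} yields
\[
\dot\cE_S+\dot\cE_W=-2\beta\cE_W+\int_\Sigma\langle[D,\cL^\sigma]S,S\rangle+\int_\Sigma\langle[D,\cL^{\sigma-1}]W,W\rangle.
\]
Here the two terms $\pm2\int\langle\cL^\sigma S,W\rangle$ have cancelled. The remaining integrands are $\kappa$ times combinations of monomials. Dropping the damping term, we get
\begin{equation}\label{Edot}
\dot\cE_S+\dot\cE_W\leq C_2(X_S+X_W+Y+Z).
\end{equation}

\emph{Step 3: absorbing $Z$.} Consider
\[
\Psi=|W|^{2\sigma-2}\big(2|W|-\langle W,S\rangle\big)\geq0.
\]
It is homogeneous of degree $2\sigma-1$ in $W$. Thus \eqref{wave} gives
\[
\dot\Psi\leq-|W|^{2\sigma}+C|W|^{2\sigma-2}|\cL S|-(2\sigma-1)\beta\Psi\leq-\tfrac12|W|^{2\sigma}+C|\cL S|^\sigma.
\]
By \eqref{weights} with $w=2$, it follows that
\begin{equation}\label{Psidot}
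\frac{d}{dt}\int_\Sigma\Psi\leq-\tfrac12Z+C(X_S+Y).
\end{equation}
Now let
\[
\mathcal{F}=\cE_S+\cE_W+(C_1+1)Y+4C_2\int_\Sigma\Psi.
\]
By \eqref{coerc}, we have $\mathcal{F}\geq\frac12X_S+Y+\cE_W$ and $X_W\leq Z+C\mathcal{F}$. When we add \eqref{Ydot}, \eqref{Edot} and \eqref{Psidot} with these coefficients, the terms in $Z$ cancel. Hence $\dot{\mathcal{F}}\leq C\mathcal{F}$, and $X_S+Y$ is tame.

\emph{Step 4: pointwise bounds.} Since $\sigma$ is arbitrary, \eqref{weights} shows that all derivatives of $S$ and $Rm$ have tame $L^2$ norms. We have $e^{-2t}h(0)\leq h(t)\leq e^{2t}h(0)$. Applying Kato's inequality and the first order Sobolev inequalities of the fixed metric $h(0)$ at most $n$ times, we obtain, for every tensor $A$,
\begin{equation}\label{Sob}
\sup|A|\leq Ce^{nt}\sum_{i\leq n}\|\nabla^iA\|,
\end{equation}
with $C$ depending on $h(0)$. The proposition follows.
\end{proof}

Consider the Lorentzian metric $G=-dt^2+h(t)$ and the function $\bar u=\sinh t$. The slices have shape operator $\kappa S$. Extend $P$ by zero on $\partial_t$. The Gauss, Codazzi and Riccati equations, together with \eqref{constr} and \eqref{Lor}, give
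\begin{equation}\label{RicG}
Ric_G=G+mP,\qquad\nabla^2_G\bar u=-\bar u\,(G-P).
\end{equation}
Indeed, $Ric_G(\partial_t,\partial_t)=-\dot\kappa-\kappa^2=-1$, the mixed components vanish, and the tangential part is $Ric+\partial_t(\kappa S)+\kappa^2S=\lambda P+S$.

\begin{proposition}\label{propGlobal}
We have $t_*=\infty$.
\end{proposition}

\begin{proof}
Suppose that $t_*<\infty$. By Proposition \ref{propTame}, all covariant derivatives of $\dot h$ and $Rm$ are bounded on $[t_0,t_*)$. As in \cite[\S14]{Ham82}, and by \eqref{Lor} for the time derivatives, $h$ extends smoothly to $[t_0,t_*]\times\Sigma$. By \eqref{RicG},
\begin{equation}\label{system}
Ric_G-\frac m{\bar u}\nabla^2_G\bar u=\lambda G,\qquad\Box_G\bar u=-2\bar u.
\end{equation}

Fix $p\in\Sigma$ and an analytic product chart around $(t_*,p)$. Solve the linear wave equations
\[
\Box_Gy^a+m\,G(\nabla\log\bar u,\nabla y^a)=0,
\]
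with the Cauchy data of the coordinate functions on the slice $t=t_*-\delta$. For small $\delta$, the $y^a$ are coordinates near the causal past of $(t_*,p)$ in $[t_*-\delta,t_*]\times\Sigma$. They are analytic near the initial slice by the Cauchy--Kovalevskaya theorem.

In these coordinates, $G^{bc}\Gamma^a_{bc}=m\nabla^a\log\bar u$. The second derivatives of $\bar u$ therefore cancel in the first equation of \eqref{system}, and $U=(G_{ab},\bar u)$ solves a system as in Proposition \ref{propAM}, with analytic data. By local existence from the slice $t=t_*$, it extends to a smooth solution near $(t_*,p)$. This solution is analytic by Proposition \ref{propAM}.

The Gaussian coordinates of this analytic metric, based on the slice $t=t_*-\delta$, provide an analytic extension of $h$ to a neighborhood of $(t_*,p)$. These local extensions agree by uniqueness of analytic continuation. Since $\Sigma$ is compact, this contradicts the maximality of $t_*$.
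\end{proof}

We have no uniform lower bound for the Ricci curvature of $h(t)$. Volume comparison in the spacetime replaces it.

\begin{lemma}\label{lemEigen}
There is a constant $b=b(n)$ such that the first nonzero eigenvalue $\mu(t)$ of $h(t)$ is at most $b$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
In this proof, volumes are not normalized, and $C=C(n)$. The spacetime $((0,\infty)\times\Sigma,G)$ is globally hyperbolic. By \eqref{RicG} and \eqref{Ppos}, $Ric_G(v,v)\geq-1$ for unit timelike vectors $v$.

Fix a point $o=(t_1,p)$, and let $B(\rho)$ be the closed ball of radius $\rho$ about $p$ for $h(t_1)$. Since $h(t)\leq e^{2(t-t_1)}h(t_1)$ for $t\geq t_1$, and $e<3$, the set
\[
\Omega=[t_1+1,t_1+2]\times B(1/3)
\]
lies in the timelike future of $o$. By the Avez--Seifert theorem \cite{BEE}, each point of $\Omega$ is the endpoint of a maximizing timelike geodesic $\xi\mapsto\exp_o(\xi v)$, $0\leq\xi\leq1$. Its length is at most $2$. Let $V$ be the set of all such vectors $v$.

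For $0<\xi<1$, the map $\exp_o$ is injective on $\xi V$, because maximizing curves have no corners. These geodesics also have no interior conjugate points. The Raychaudhuri equation then gives Bishop's estimate $\mathcal{J}(v)\leq C\mathcal{J}(\xi v)$ for the Jacobian of $\exp_o$. Hence
\[
\operatorname{vol}_G(\Omega)\leq C\xi^{-n}\operatorname{vol}_G\big(\exp_o(\xi V)\big).
\]
Along each of these geodesics, $|d^2t/d\xi^2|\leq(dt/d\xi)^2$. So $dt/d\xi$ varies by a factor of at most $e^2$, and $dt/d\xi\leq2e^2$. It follows that
\[
\exp_o(\xi V)\subset[t_1,t_1+2e^2\xi]\times B(2e^4\xi).
\]
Since the volume form of $h(t)$ is proportional to $\cosh t$, we conclude that
\[
|B(1/3)|\leq C\rho^{1-n}|B(\rho)|\qquad\hbox{for }0<\rho\leq1/3.
\]
In particular, $|B(1/3)|\leq C|B(1/6)|$ and, letting $\rho\to0$, $|B(1/3)|\leq C$.

For large $t_1$, the ball $B(1/3)$ thus contains at most half of the total volume. The test function $(\frac13-d(p,\cdot))_+$, minus its mean value, gives $\mu(t_1)\leq72|B(1/3)|/|B(1/6)|\leq b(n)$.
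\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}
The products satisfy \eqref{R}. For the converse, by Proposition \ref{propSplit}, it suffices to prove that $\pi_1(\Sigma)$ is infinite. Assume that
\[
\gamma:=\lambda-2b-4=m-2b-3>0.
\]
Let $\hat\mu=x\mu$ be the first nonzero eigenvalue of $h/x$. It is a continuous nondecreasing function of $\tau=\log\cosh t$. Together with Lemma \ref{lemEigen}, this gives $ce^{-2t}\leq\mu\leq b$ for large $t$. Hence $\mu$ and $\mu^{-1}$ are tame.

Fix a large $\tau_1$ and a normalized first eigenfunction $\phi$ at $\tau_1$. The measure does not depend on $\tau$, so $\hat\mu\leq q(d\phi)$ for all $\tau$, with equality at $\tau_1$. The key point is that $\omega=x/(1-x)<-1$ beyond the boundary. Thus \eqref{q1} and \eqref{q2b} give, at $\tau_1$,
\begin{equation}\label{decay}
q''(d\phi)+\gamma q'(d\phi)\leq-2\|T\|^2.
\end{equation}
In the variable $\zeta=-e^{-\gamma\tau}$, the function $\hat\mu$ therefore has at every point a smooth upper support function with nonpositive second derivative. So it is concave in $\zeta$. Equivalently, $\chi=e^{\gamma\tau}\hat\mu'$ is nonincreasing. Since $\chi\geq0$, it is bounded and $\chi'$ is integrable.

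At almost every $\tau$, the function $\hat\mu$ is twice differentiable, with $\hat\mu'=q'(d\phi)$ and $\hat\mu''\leq q''(d\phi)$. At such points, \eqref{q1} and \eqref{decay} give
\[
e^{\gamma\tau}\|P\nabla\phi\|^2\leq\chi,\qquad 2e^{\gamma\tau}\|T\|^2\leq-\chi'.
\]
As $t-\tau$ is bounded, there is a sequence of times $t\to\infty$ along which
\begin{equation}\label{small}
\|T\|+\|P\nabla\phi\|\leq Ce^{-\gamma t/2}.
\end{equation}

We now turn \eqref{small} into a pointwise estimate. Commuting derivatives in $\int\phi(-\Delta)^\ell\phi=\mu^\ell$, we can write $\|\nabla^\ell\phi\|^2-\mu^\ell$ as an integral which is quadratic in the derivatives of $\phi$ of order less than $\ell$. Its coefficients are polynomials in $Rm$ and its derivatives. By Proposition \ref{propTame} and induction, every $\|\nabla^\ell\phi\|$ is tame. Hence so is every $\|\nabla^\ell A\|$, where $A$ is either $T$ or $P\nabla\phi$. Integration by parts gives $\|\nabla^iA\|^2\leq C\|A\|\,\|\nabla^{2i}A\|$. Combining this with \eqref{Sob} and \eqref{small}, we obtain, along the sequence,
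\[
\sup\big(|T|+|P\nabla\phi|+|\nabla(P\nabla\phi)|\big)\leq Ce^{(a_1-\gamma/4)t},\qquad a_1=a_1(n).
\]

Finally, consider the rescaled metric $\mu h(t)$, for which $\phi$ has eigenvalue $1$. The endomorphism $S$ is unchanged, and $\mu^{\pm1}$, $\sup|\nabla S|$ and the diameter of $h(t)$ are tame. The quantities in Lemma \ref{lemCircle} therefore satisfy
\[
\Lambda\eta\leq Ce^{(a_2-\gamma/4)t},\qquad a_2=a_2(n)\geq0.
\]
Set $m_0(n)=4a_2+2b+4$. If $m\geq m_0(n)$, then $\gamma>4a_2$, and $\Lambda\eta\to0$ along the sequence. By Lemma \ref{lemCircle}, $\pi_1(\Sigma)$ is infinite.
\end{proof}

\subsection{Proof of Corollary \ref{corA}}

\begin{proof}
By \cite[Theorem 1 and Proposition 5]{CRZ}, the focal set has dimension $k\in\{0,2,3,4,5\}$. The case $k=0$ gives $\mathbb{S}^6_+$ by \cite[Proposition 2.4]{HPW2}, and $k=5$ gives $I\times N^5$ by \cite[Theorem 2]{CRZ}. For $k\in\{2,3\}$, we get $\mathbb{S}^{6-k}_+\times\mathbb{S}^k$ by \cite[Theorem 1.3]{H1}. The case $k=4$ follows from Theorems \ref{thmA} and \ref{thmB}.
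\end{proof}

\section{Appendix}

The metric and the potential are analytic in the interior of $M$ \cite[Proposition 2.4]{HPW1}. So $\Sigma$ has an analytic structure for which $h_x$ and $S$ are analytic when $0<x<1$. We need the following statement at $x=1$. Its proof uses the parameter method of Angenent \cite{Ang}.

\begin{lemma}\label{lemAnalytic}
There is a real analytic admissible family on $\Sigma$, defined for $x$ in a neighborhood of $1$, whose value at $x=1$ is the metric of $\partial M$.
\end{lemma}

\begin{proof}
We use the variable $s=\frac\pi2-r\in[0,\delta]$, where $\delta<1$ is small.

\emph{Step 1: the metric $h|_{s=0}$ is analytic.} By \eqref{Sss}, the symmetric tensors $h$ and $B=hS$ solve the system
\begin{equation}\label{hB}
h_s=-2\tan s\,B,\qquad B_{ss}+\frac{m+2}{s}B_s=\cL_hB+\mathcal{Q}(s,h,B,B_s),\qquad B_s(0)=0.
\end{equation}
Here $\mathcal{Q}$ is a polynomial in $h^{\pm1}$, $B$ and $B_s$, whose coefficients are analytic functions of $s$ near $0$. The system is invariant under diffeomorphisms of $\Sigma$.

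Let $\mathcal{A}=\nabla^*\nabla$ be the rough Laplacian of the smooth metric $h|_{s=0}$. Let $\Pi_j$, $j\geq0$, be the spectral projection of $1+\mathcal{A}$ onto $[4^j,4^{j+1})$. Denote by $E^\ell$ the space of continuous families of tensors $v(s)$ with
\[
\|v\|_{E^\ell}=\sup_{0\leq s\leq\delta}\ \sup_j\ 2^{j\ell}\|\Pi_jv(s)\|<\infty.
\]
The inner supremum is the norm of the Besov space $B^\ell_{2,\infty}$. We fix $\ell>n$, so that pointwise products are bounded in $E^\ell$, uniformly in $\delta$ (see \cite{Triebel}).

For $F\in E^\ell$, let $y=\mathcal{G}F$ solve
\[
y_{ss}+\frac{m+2}sy_s-\mathcal{A}y=F,\qquad y_s(0)=0,\quad y(\delta)=0.
\]
On the range of each $\Pi_j$ this is a system of ordinary differential equations. The maximum principle, applied to $\|\Pi_jy(s)\|$, gives
\[
\sup_s\|\Pi_jy\|\leq\min\{(4^j-1)^{-1},\delta^2\}\sup_s\|\Pi_jF\|.
\]
Using also $(s^{m+2}y_s)_s=s^{m+2}(F+\mathcal{A}y)$, we obtain
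\begin{equation}\label{maxreg}
\|y\|_{E^{\ell+2}}+\delta^{-1}\|y\|_{E^{\ell+1}}+\delta^{-1}\|y_s\|_{E^\ell}\leq C\|F\|_{E^\ell},
\end{equation}
with $C$ independent of $\delta$.

Choose finitely many analytic vector fields $V_i$ spanning every tangent space of $\Sigma$, and let $\Phi_z$ be the time-one flow of $\sum z_iV_i$. To a pair $(z,F)$ we associate
\[
\tilde B=\Phi_z^*B(\delta)+\mathcal{G}F,\qquad\tilde h(s)=\Phi_z^*h(\delta)+2\int_s^\delta\tan\xi\,\tilde B(\xi)\,d\xi.
\]
Then $(\tilde h,\tilde B)$ solves \eqref{hB} if and only if
\[
F=\mathcal{T}(z,F):=\cL_{\tilde h}\tilde B-\mathcal{A}\mathcal{G}F+\mathcal{Q}(s,\tilde h,\tilde B,\tilde B_s).
\]
The smooth solution $(\Phi_z^*h,\Phi_z^*B)$ corresponds to a fixed point $F_z\in E^\ell$, which depends continuously on $z$. Since $h(\delta)$ and $B(\delta)$ are analytic tensors, $\mathcal{T}$ is an analytic map into $E^\ell$ near $(0,F_0)$.

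We claim that $\partial_F\mathcal{T}(0,F_0)$ has norm $O(\delta)$. Indeed, the second order coefficients of $\cL_{h(s)}-\mathcal{A}$ are $O(\delta^2)$ in every $C^i$ norm on $\Sigma$. The variation of $\tilde h$ is $O(\delta^2)$ in $E^{\ell+2}$. All the remaining terms are $O(\delta)$ by \eqref{maxreg}.

For small $\delta$, the analytic implicit function theorem now shows that $F_z$ is analytic in $z$. Hence so is $(\Phi_z^*h)(0,p)$, for each $p\in\Sigma$. Since $z\mapsto\Phi_z(p)$ is an analytic submersion at $z=0$, the metric $h|_{s=0}$ is analytic.

\emph{Step 2: the Taylor series in $s$ converges.} In local analytic coordinates, \eqref{RicLevel} takes the form
\[
h_{ss}+\frac msh_s=\mathcal{R}(s,h,h_s,\partial h,\partial^2h),\qquad h_s(0)=0,
\]
where $\partial$ denotes derivatives along $\Sigma$ and $\mathcal{R}$ is analytic. For $j\geq2$, this equation expresses $j(j-1+m)$ times the coefficient of $s^j$ in terms of the preceding coefficients. Without the term $\frac msh_s$, we would have the Cauchy--Kovalevskaya recursion, with the smaller factor $j(j-1)$. The usual majorant for that recursion therefore dominates our series. So the series converges to an analytic family of metrics.

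The equation is invariant under $s\mapsto-s$, so this family is even in $s$. It is thus an analytic function of $x=\cos^2s$ near $x=1$. It has the same Taylor series at $s=0$ as the family of level sets. Consequently, \eqref{constr} and \eqref{evol} hold for it to infinite order at $x=1$, and hence identically.
\end{proof}

\end{document}
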